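\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\op}{\operatorname}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dif}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\AAA}{\widehat{\mathrm{AA}}}
\newcommand{\DDD}{\widehat{\mathrm{DD}}}
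\newcommand{\EEE}{\widehat{\mathrm{EE}}_6}
\newcommand{\XXX}{\widehat{\mathrm{XX}}}
\newcommand{\HHH}{\widehat{\mathrm{HH}}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the quivers of equivariant $\dif$-modules on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth spherical variety of a connected reductive group $G$. We determine the quiver with relations of the category of $G$-equivariant coherent $\dif$-modules on $X$. The answer is given by the regions of a hyperplane arrangement built from the little Weyl group and the Borel-stable divisors of $X$. L\H{o}rincz and Walther found these quivers, case by case, when $X$ is an irreducible representation. For arbitrary spherical vector spaces we list all blocks that occur and decide which of them are of finite, tame or wild representation type.
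\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

When an algebraic group $G$ acts on a smooth complex variety $X$ with finitely many orbits, the category $\op{mod}_G(\dif_X)$ of strongly equivariant coherent $\dif$-modules is the category of representations of a finite quiver with relations \cite[Theorem 3.4]{LW}. The vertices correspond to the irreducible equivariant local systems on the orbits. The arrows and relations are much harder to find.

A model for a good answer is the torus $(\CC^*)^n$ acting on $\CC^n$. An equivariant module is the sum of its weight spaces, indexed by $\ZZ^n$. The operators $x_i$ and $\partial_i$ identify neighboring weight spaces, except where the $i$-th coordinate passes between $-1$ and $0$. What remains is one vector space for each orthant, with maps across the coordinate hyperplanes, and crossing a hyperplane twice gives zero. Musson and Van den Bergh \cite{MV} developed this picture for torus actions. We show that a picture of the same kind holds for all smooth spherical varieties.

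The closest earlier result is due to L\H{o}rincz and Walther \cite[Theorem 5.2]{LW}. They went through Kac's list of irreducible spherical vector spaces and found that the quiver is a union of doubled chains $\AAA_n$, with two exceptions $\AAA_3^c$ and $\EEE$. For $\dif$-affine spherical varieties they showed that two vertices are joined by at most one path up to relations \cite[Corollary 3.20]{LW}. For spaces of matrices, the non-equivariant categories had been described by Braden and Grinberg \cite{BrGr}, and Dangodara \cite{Dan} recently treated square matrices with coefficients of any characteristic. Several non-spherical representations are treated in \cite{LRW,LP,LWe}. For a class of affine spherical varieties, \cite{BFT} describes a Borel-equivariant derived category, assuming a conjecture of relative Langlands duality.

Our main result, Theorem \ref{thm:main}, gives the vertices, arrows and relations for every smooth spherical variety $X$. It is not assumed that $X$ is a vector space, or affine, or $\dif$-affine, and the proof uses no classification. The vertices are certain regions of a hyperplane arrangement, and the arrows join adjacent regions. A path vanishes if it crosses a hyperplane twice. There is one further rule, invisible for tori, which comes from the simple reflections of $G$ that lie in the little Weyl group $W_X$. It removes some regions and kills some paths, and it accounts for both exceptions of \cite{LW}.

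In Theorem \ref{thm:vector} we make this explicit for all spherical vector spaces, reducible or not. Every block is a tensor product of quivers from a short list, which has two infinite series and three sporadic members besides those of \cite{LW}. We also determine the representation type of every block.

The method is to deform the projective modules of \cite{LW} inside category $\calO$ and to compute their morphisms after localizing at primes of height one, a standard technique for Verma modules (see \cite{Fie}). The main input is Knop's theory of invariant differential operators \cite{Kn90,Kn94a,Kn94b}. The $W_X$-translates of Borel-stable divisors, which give our hyperplanes, appear as pseudoroots in Knop's work on multiplicity-free spaces \cite{Kn00} and in Sakellaridis' formula for spherical functions \cite{Sak}. The use of forced zeros in Lemma \ref{lem:count} follows the cut-off idea of \cite{Kn00}.

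Section \ref{sec:prelim} recalls spherical varieties and introduces the quivers. Section \ref{sec:univ} constructs the deformed modules, and Section \ref{sec:walls} finds the hyperplanes across which they change. The main theorem is stated and proved in Section \ref{sec:main}, and applied to vector spaces in Section \ref{sec:vector}. We close with two examples.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. Let $G$ be a connected reductive group with Borel subgroup $B$ and maximal torus $T\subset B$. We write $\fX$ for the character lattice of $T$, $\Delta\supset\Delta^+$ for the roots, $W$ for the Weyl group, $\rho$ for the half-sum of $\Delta^+$, and $U=U(\lie)$. Throughout, $X$ is a smooth irreducible $G$-variety with an open $B$-orbit $X^\circ$.

\subsection{Spherical varieties}\label{subsec:sph}

A general reference is \cite{Tim}.

\begin{lemma}\label{lem:pic}
There is a smooth spherical $G'$-variety $X'$, a torus torsor over $X$, with $\op{Pic}X'=0$ and $\op{mod}_{G'}(\dif_{X'})\cong\op{mod}_G(\dif_X)$.
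\end{lemma}

\begin{proof}
The $B$-stable prime divisors $D_1,\dots,D_k$ generate $\op{Pic}X$. Let $X'\to X$ be the $(\CC^*)^k$-torsor of the bundles $\calO(D_i)$, so that $\op{Pic}X'=0$. These bundles can be linearized for a finite cover $\tilde G$ of $G$, and the kernel of $\tilde G\to G$ acts on $X'$ through $(\CC^*)^k$. Hence a quotient $G'$ of $\tilde G\times(\CC^*)^k$ with $G'/(\CC^*)^k=G$ acts on $X'$. Now apply descent \cite[Proposition 4.5]{LW}.
\end{proof}

\emph{From now on we assume, with no loss of generality, that $\op{Pic}X=0$.} The translates of the $B$-stable affine open subsets cover $X$, and each is the non-vanishing locus of a function. So $X$ is quasi-affine. Write
\[
\CC[X]=\bigoplus_{\lambda\in\Lambda^+}V_\lambda,\qquad \Lambda=\ZZ\Lambda^+,\qquad r=\op{rank}\Lambda,
\]
and choose highest weight vectors with $f_\lambda f_\mu=f_{\lambda+\mu}$. A $B$-stable prime divisor $D$ defines the linear form $\nu_D(\lambda)=\op{ord}_Df_\lambda$. The $\nu_D$ are part of a basis of the dual lattice $\Lambda^*$, and $\Lambda^+$ is given by the inequalities $\nu_D\geq0$. We call a non-zero linear form \emph{positive} if it is non-negative on $\Lambda^+$, that is, if it is a non-negative combination of the $\nu_D$. For a $G$-orbit $O\subset X$ we put
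\[
\Lambda_O^+=\{\lambda\in\Lambda^+ : f_\lambda|_O\neq0\}=\{\lambda\in\Lambda^+:\nu_D(\lambda)=0\text{ for all }D\supset O\}.
\]
The roots orthogonal to $\Lambda$ form the root system $\Delta_L$ of a standard Levi subalgebra $\fl$. A \emph{root direction} is a non-zero multiple of $\beta^\vee|_\Lambda$ with $\beta\in\Delta\setminus\Delta_L$.

Let $\Sigma$ be the set of spherical roots, taken primitive in $\Lambda$. It is a simple system for the little Weyl group $W_X$, a finite reflection group of $\Lambda$ \cite{Bri,Kn94a}. The coroots $\sigma^\vee\in\Lambda^*$ of the $\sigma\in\Sigma$ are positive, and
\begin{equation}\label{eq:tails}
V_\lambda\cdot V_\mu\subset\bigoplus_{\eta\in\QQ_{\geq0}\Sigma}V_{\lambda+\mu-\eta}.
\end{equation}
The $B$-stable prime divisors that are not $G$-stable are called colors. Each is moved by the minimal parabolic subgroup of some simple root $\alpha\notin\Delta_L$, and for such $\alpha$ there are three possibilities \cite{Lun}, \cite[\S30]{Tim}:
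\begin{itemize}
\item[$(a)$] $\alpha\in\Sigma$, and $\alpha$ moves two colors $D^\pm$, with $\nu_{D^+}+\nu_{D^-}=\alpha^\vee|_\Lambda$ and $\nu_{D^\pm}(\alpha)=1$;
\item[$(2a)$] $2\alpha\in\Sigma$, and $\alpha$ moves one color $D$, with $\nu_D=\frac12\alpha^\vee|_\Lambda$;
\item[$(b)$] no multiple of $\alpha$ is in $\Sigma$, and $\alpha$ moves one color $D$, with $\nu_D=\alpha^\vee|_\Lambda$.
\end{itemize}
We call $D$ \emph{essential} if it is $G$-stable or a color of type $(a)$. As the $\nu_D$ are independent, this happens exactly when $\nu_D$ is not a root direction.

\subsection{Invariant differential operators}

Put $\dif=H^0(X,\dif_X)$ and $Z=\dif^G$. Let $\fa=\rho+\Lambda_\CC$ and $S=\CC[\fa]$. For $\lambda\in\Lambda_\CC$ let $f^\lambda$ be the multi-valued function on $X^\circ$ that interpolates the $f_\lambda$.

\begin{theorem}[Knop \cite{Kn90,Kn94a,Kn94b}]\label{thm:knop}
The group $W_X$ is realized as a subgroup of $W$ that preserves $\fa$, and the following hold.
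\begin{itemize}
\item[(a)] There is a filtered isomorphism $Z\cong S^{W_X}$ such that $\zeta f^\lambda=\zeta(\lambda+\rho)f^\lambda$ for $\zeta\in Z$.
\item[(b)] We have $\op{gr}Z=\CC[T^*X]^G=\CC[\Lambda_\CC]^{W_X}$, and $T^*X\to\Lambda_\CC/W_X$ is flat.
\item[(c)] The scheme $T^*X\times_{\Lambda_\CC/W_X}\Lambda_\CC$ is integral, and the $G$-translates of its points $(d_p\log f^\lambda,\lambda)$, with $p\in X^\circ$, are dense.
\end{itemize}
\end{theorem}

We often use that an element of $W$ fixing a subspace pointwise is a product of reflections fixing it. In particular, $\tau^\vee$ is a root direction for every $\tau\in W_X\Sigma$. We fix a $W_X$-invariant point $o\in\rho+\Lambda_\QQ$ and use it as the origin of $\fa$. Thus $\omega(y)$ means $\omega(y-o)$ for a linear form $\omega$ on $\Lambda$ and $y\in\fa$. The usual pairing with a coroot of $G$ is written $\langle y,\beta^\vee\rangle$.

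\subsection{Quivers}\label{subsec:quiv}

All our quivers arise from graphs by replacing each edge with two opposite arrows, and all $2$-cycles are zero. The chain on the vertices $(1),\dots,(n)$ with no further relations gives $\AAA_n$. To \emph{attach a leaf} at a vertex is to join a new vertex to it and to declare zero all compositions involving the new arrows. Tensor products are those of the quiver algebras.

\begin{definition}\label{def:list}
The \emph{basic quivers} are the following.
\begin{itemize}
\item $\AAA_n$, for $n\geq1$.
\item $\AAA_3^c$, which is $\AAA_2$ with a leaf at $(2)$, and $\EEE$, which is $\AAA_5$ with a leaf at $(3)$.
\item $\DDD_{n+1}$, for $n\geq3$, which is $\AAA_n$ with a leaf at $(2)$.
\item $\DDD{}'_{n+2}$, for $n\geq4$, which is $\AAA_n$ with leaves at $(2)$ and $(n-1)$.
\item $\XXX$, which consists of two copies of $\AAA_3$ sharing their middle vertex, compositions of arrows from different copies being zero.
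\item $\HHH$, which consists of two copies of $\AAA_3$ and a new vertex joined to both middle vertices, all compositions involving the new arrows being zero.
\item $(\AAA_3\otimes\AAA_3)^+$, which is $\AAA_3\otimes\AAA_3$ with a leaf at the central vertex.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:type}
Among the tensor products of basic quivers, $\AAA_n$, $\AAA_3^c$ and $\DDD_n$ are of finite representation type. The quivers $\EEE$, $\DDD{}'_n$, $\XXX$, $\HHH$ and $\AAA_2\otimes\AAA_2$ are tame and not of finite type. All others are wild.
\end{proposition}

\begin{proof}
For $\AAA_n$, $\AAA_3^c$ and $\EEE$ see \cite[Section 2.2]{LW}. Given a representation of $\DDD_{n+1}$, put the sum of its spaces at $(1)$ and at the leaf on the middle vertex of $\AAA_{2n-1}$, and repeat the remaining spaces on both sides. Let the flip act on the two middle summands by $1$ and $-1$. This is a full embedding into the $\ZZ/2$-equivariant representations of $\AAA_{2n-1}$. An equivariant indecomposable is a summand of a representation induced from an indecomposable, so there are finitely many.

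All the graphs are bipartite. Keeping only the arrows from one class of vertices to the other gives a hereditary quotient algebra with the same graph. For $\DDD{}'_n$, $\XXX$, $\HHH$ and $\AAA_2\otimes\AAA_2$ the graph is Euclidean, so the type is infinite. In all remaining cases the graph is connected and properly contains a square, so the type is wild.

In $\XXX$, $\HHH$ and $\AAA_2\otimes\AAA_2$, each non-zero path of length two spans the socle of a projective-injective module. All other indecomposables are therefore killed by the square of the radical. The separated quiver is two copies of the Euclidean graph, so these algebras are tame \cite[Section X.2]{ARS}. Finally, add idempotent loops at both ends of $\AAA_n$, and set to zero the two paths that enter an end, follow its loop and leave. This algebra is clannish, hence tame \cite{CB}, and the algebra of $\DDD{}'_{n+2}$ is a quotient of it.
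\end{proof}

\section{Deformed highest weight modules}\label{sec:univ}

\subsection{Components of covariant operators}

For a finite-dimensional $G$-module $V$ put
\[
\dif(V)=\Hom_G(V,\dif)\otimes_ZS,
\]
where $Z$ acts on $\dif$ by right multiplication. The ring $Z$ still acts from the left, and $W_X$ acts through $S$. Let $z$ be the generic point of $\fa$, and consider the $\dif$-module $\calN=(\CC[X^\circ]\otimes S)f^{z-\rho}$.

\begin{lemma}\label{lem:comp}
Let $x\in\dif(V)$.
\begin{itemize}
\item[(a)] If $x(v)f^{z-\rho}=0$ for all $v\in V$, then $x=0$. The $S$-module $\dif(V)$ is finitely generated and reflexive.
\item[(b)] Over the fraction field of $S$ we have $x=\sum x_\delta$, where $\delta$ runs over the weights of $V$ in $\Lambda$, and $\zeta x_\delta=x_\delta\,\zeta(z+\delta)$ for $\zeta\in Z$. Moreover, $w(x_\delta)=(wx)_{w\delta}$ for $w\in W_X$.
\item[(c)] The poles of $x_\delta$ are simple. Each is a hyperplane $\tau^\vee(z+\delta)=-k$ with $\tau\in W_X\Sigma$ and $0\neq k\in\ZZ$, along which $x_\delta+x_{\delta+k\tau}$ is regular.
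\end{itemize}
\end{lemma}

\begin{proof}
(a) Filter $\dif(V)$ by order plus degree. As $\op{gr}S$ is free over $\op{gr}Z$, a non-zero $x$ has a non-zero symbol, which is an equivariant map from $V$ to the functions on the variety in Theorem \ref{thm:knop} (c). The top degree term in $\lambda$ of $x(v)f^\lambda/f^\lambda$ is the value of this symbol at $(d\log f^\lambda,\lambda)$. This proves the first claim. By $B$-equivariance, evaluation at one point of $X^\circ$ embeds $\dif(V)$ into $V^*\otimes S$, so $\dif(V)$ is finitely generated. By Theorem \ref{thm:knop} (b), the sections of $\dif_X$ on an affine open set are flat over $Z$. Hence $\dif$ is the kernel of a map of flat $Z$-modules, and $\dif(V)$ is reflexive.

(b) For $\lambda\in\Lambda^+$, the specialization of $x(v)f^\lambda$ lies in the sum of the $V_{\lambda+\delta}$. By (a) and the density of $\Lambda^+$, the ring $Z\otimes S$ acts on $\dif(V)$ through its restriction to the union of the graphs of the maps $\fa\to\fa/W_X$, $z\mapsto z+\delta$. These graphs are distinct, and (b) follows.

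(c) If the graphs of $\delta\neq\delta'$ meet over a hypersurface, then $w(z+\delta)=z+\delta'$ on it for some $w\in W_X$. So $w$ is a reflection $s_\tau$, we have $\delta'=\delta+k\tau$, and the hypersurface is as stated. At its generic point only these two graphs meet. They meet transversally, since $z+\delta$ has trivial stabilizer there.
\end{proof}

Suppose that $V$ is simple and that $\delta\in\Lambda$ is an extremal weight of $V$, with weight vector $v_\delta$. A $G$-map $V\otimes V_\lambda\to V_{\lambda+\delta}$ is determined by its value on $v_\delta\otimes f_\lambda$. Hence
\begin{equation}\label{eq:coef}
x_\delta(v_\delta)f^{z-\rho}=c(z)f^{z-\rho+\delta}
\end{equation}
for a rational function $c$, which determines $x_\delta$. For $x'\in\dif(V^*)$ and dual bases $v_i,v^i$, the invariant operator $\sum_ix'(v^i)x_\delta(v_i)$ is a rational function on $\fa$; here the coefficients of $x'$ in $S$ are evaluated at $z+\delta$. As $x$ and $x'$ vary, these functions span a finitely generated $S$-module $\fq_\delta$, and
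\begin{equation}\label{eq:qsym}
w(\fq_\delta)=\fq_{w\delta}\qquad\text{for }w\in W_X.
\end{equation}

\begin{lemma}\label{lem:mult}
For $\gamma\in\Lambda^+$ let $x^\gamma\in\dif(V_\gamma)$ be the inclusion $V_\gamma\subset\CC[X]\subset\dif$. Then $x^\gamma_\delta\neq0$ for $\delta\in W_X\gamma$, and $x^\gamma_\delta=0$ for $\delta$ outside the convex hull of $W_X\gamma$. For all $x\in\dif(V_\gamma)$ we have $x_\gamma\in Sx^\gamma_\gamma$.
\end{lemma}

\begin{proof}
The set of $\delta$ with $x^\gamma_\delta\neq0$ contains $\gamma$, is $W_X$-stable, and lies in $\gamma-\QQ_{\geq0}\Sigma$ by \eqref{eq:tails}. This gives the first two claims. The vector $x(v_\gamma)f^{z-\rho}$ is already a highest weight vector, so in \eqref{eq:coef} with $\delta=\gamma$ we have $c\in S$. For $x=x^\gamma$ we have $c=1$.
\end{proof}

\subsection{The modules $F_y$}

Let $\fm\subset\CC[\Lambda_\CC]$ be the ideal of the origin, $\fp\subset\fm$ a prime ideal, and $R$ the local ring at $\fp$. Let $K$ be its fraction field and $h\in\Lambda\otimes R$ the tautological point. We say \emph{at $\fp$} to indicate the choice of $R$. Fix a positive system $\Delta'\supset\Delta_L^+$, with half-sum $\rho'$, for which $\fl$ is a standard Levi subalgebra.

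A \emph{vector of type $y$} is a $\Delta'$-highest weight vector of weight $y+h-\rho'$. Let $M(y)$ be the Verma module over $R$ generated by such a vector. We call $y$ \emph{dominant} if for all $\beta\in\Delta'$ the class of $\langle y+h,\beta^\vee\rangle$ modulo $\fp$ is not in $\ZZ_{\leq0}$. In this case $M(y)$ is projective in the deformed category $\calO$ with weights in $y+h-\rho'+\fX$, and the modules $V\otimes M(y)$ are projective generators \cite{BG,Fie}. For $y\in\fa$ we map $S$ to $R$ by evaluation at $y+h$, and define
\[
F_y=(\dif\otimes_ZR)\otimes_{U\otimes R}M(y),\qquad \calF_y=\calO_X\otimes_{\CC[X]}F_y.
\]
Thus $F_y$ is the universal $\dif\otimes R$-module with a vector $1_y$ of type $y$ on which $Z$ acts through $y+h$. It is a union of objects of $\calO$.

\begin{proposition}\label{prop:F}
Let $y\in\fa$ be dominant.
\begin{itemize}
\item[(a)] We have $\Hom_\lie(V\otimes M(y),F_y)=\dif(V)\otimes_SR$. In particular, $F_y$ is torsion-free over $R$, and $F_y/aF_y$ is torsion-free over $R/a$ for each non-zero linear form $a\in\fp$.
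\item[(b)] We have $H^0(X,\calF_y)=F_y$.
\item[(c)] The module $F_y$ is $\fl$-finite. It has no non-zero vectors of type $y'$ unless $y'\in y+\Lambda$. In that case they form a free $R$-module of rank one, on which $Z$ acts through $y'+h$, and which therefore equals $\Hom(F_{y'},F_y)$.
\item[(d)] If $\delta\in\Lambda$ and $y+\delta$ is dominant, then $F_y\cong F_{y+\delta}$ if and only if $\fq_\delta(y+h)R=R$. Moreover, $\fq_\delta\neq0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $U_R$ be the quotient of $U\otimes R$ by the central character of $M(y)$. Consider $U$-$U_R$-bimodules $\mathcal B$ whose adjoint action integrates to $G$, such as $\dif\otimes_ZR$. There is a natural map
\[
\Hom_G(V,\mathcal B)\to\Hom_\lie(V\otimes M(y),\mathcal B\otimes_{U_R}M(y)).
\]
Both sides are right exact in $\mathcal B$ and commute with sums. For $\mathcal B=E\otimes U_R$ with $E$ finite-dimensional, it is a map of finite free $R$-modules that is bijective modulo $\fp$ by \cite[Theorem 3.5]{BG}. Every $\mathcal B$ has a resolution by sums of these, so the map is always bijective. The remaining claims follow from Lemma \ref{lem:comp} (a).

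(b) The proof of (a) shows that $-\otimes_{U_R}M(y)$ is exact on these bimodules, so its higher Tor groups vanish on them. Let $J\subset\CC[X]$ be the ideal of the complement of $X$ in $\op{Spec}\CC[X]$. The local cohomology groups $H^i_J(\dif\otimes_ZR)$ are such bimodules, and they vanish for $i\leq1$. The \v Cech complex now gives $H^i_J(F_y)=H^i_J(\dif\otimes_ZR)\otimes_{U_R}M(y)=0$ for $i\leq1$.

(c) and (d). Over $K$ the integral roots are $\Delta_L$. So the $\fl$-finite highest weight module generated by $f^{y+h-\rho}$ is simple, and its annihilator $I$ is the maximal ideal of $U_K$. By Lemma \ref{lem:comp} (a), $I$ maps to zero in $\dif\otimes_ZK$. For any $\Delta'$, the submodule $IM(y)$ is the radical of $M(y)$ over $K$ \cite[Theorem 4.3]{BG}. Hence $1_y$ is $\fl$-finite, and so is $F_y$.

It follows that a non-zero vector of type $y'$ has $y'$ strictly $\Delta_L^+$-dominant. By Lemma \ref{lem:comp} (b), over $K$ it is a sum of $Z$-eigenvectors with eigenvalues $y+\delta+h$, where $\delta\in\Lambda$. Comparing central characters gives $y'+h=w(y+\delta+h)$ with $w\in W$. Then $w$ fixes $\Lambda$, so it lies in the Weyl group of $\fl$, and by dominance $w=1$. The vectors of type $y'$ form the kernel of a map of reflexive modules, by (a), and so a reflexive module. This proves (c) except for the rank. Taking $V=\CC$ in (a) shows that $\op{End}F_y=R$.

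Now let $y+\delta$ be dominant, and let $V$ be simple of extremal weight $\delta$. By the translation principle \cite[Chapter 7]{Hum}, $M(y+\delta)$ is the summand of $V\otimes M(y)$ with its central character modulo $\fp$. Likewise $M(y)$ is a summand of $V^*\otimes M(y+\delta)$. Under (a), restricting $x$ to $M(y+\delta)$ corresponds to taking $x_\delta$. The inclusion $M(y)\to V^*\otimes M(y+\delta)$ may be taken adjoint to the projection $V\otimes M(y)\to M(y+\delta)$, since both generate free $R$-modules of rank one. So the compositions $F_y\to F_{y+\delta}\to F_y$ span the ideal $\fq_\delta(y+h)R$. Both modules have the local endomorphism ring $R$, and the criterion in (d) follows.

Take $\Delta'=\Delta^+$. By (a) and Lemma \ref{lem:comp} (a),
\begin{equation}\label{eq:embed}
F_y=(\dif\otimes R)f^{y+h-\rho}\subset\calN\otimes_SR.
\end{equation}
Over $K$ we have $\calF_y=\calF_{y+\delta}$ by the functional equation \eqref{eq:bs} below. By (b) we get $F_y=F_{y+\delta}$, so $\fq_\delta\neq0$. Then $F_y\cong F_{y+\delta}$ over $K$ for every $\Delta'$. This gives the rank in (c), and reflexive $R$-modules of rank one are free.
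\end{proof}

The action of $Z$ splits $F_y$ into a direct sum of $\lie$-submodules, indexed by the $W_X$-orbits of the points $y'+h$ modulo $\fp$, with $y'\in y+\Lambda$. We call these the \emph{$y'$-components}. Note also that two modules as in \eqref{eq:embed}, with $y'\in y+\Lambda$, are isomorphic only if they are equal. Indeed, an isomorphism sends $1_{y'}$ to a multiple of $f^{y'+h-\rho}$, and restriction to $X^\circ$ shows that the multiplier is a unit.

\section{The walls}\label{sec:walls}

In this section $\fp$ has height one. If $\fp$ is not generated by a root direction, then every $y\in\fa$ is dominant for every $\Delta'$.

\subsection{Bernstein--Sato polynomials}

Choose a basis $\gamma_1,\dots,\gamma_r$ of $\Lambda$ inside $\Lambda^+$. By a theorem of Sabbah \cite{Sab} (see also \cite{Gyo}), there is a non-zero $b\in S$, a product of affine functions with rational linear parts, such that locally on $X$
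\begin{equation}\label{eq:bs}
b(z)f^{z-\rho}\in(\dif_X\otimes S)f^{z-\rho+\gamma_1+\dots+\gamma_r}.
\end{equation}
By Proposition \ref{prop:F} (b) and (d), the finitely many zeros and poles of the $\fq_{\gamma_i}$ are hyperplanes with rational directions. Let $\Omega\subset\Lambda^*$ be a finite set of primitive forms, stable under $\pm W_X$, that represents these directions, the root directions and the $\nu_D$.

Fix a large number $N$. We call $y\in\fa$ \emph{far for $\omega$} if $|\op{Re}\omega(y)|>N$, and \emph{far} if this holds for all $\omega\in\Omega$. We take $N$ so large that the zeros and poles of the $\fq_{\gamma_i}$ are not far for their directions. We also require that $\langle y,\beta^\vee\rangle$ and $\langle y-o,\beta^\vee\rangle$ have real parts of the same sign when $y$ is far for the direction of $\beta^\vee$.

\begin{lemma}\label{lem:far}
Let $y,y'\in\fa$ be dominant and congruent modulo $\Lambda$. Suppose that $\fp$ is not generated by an element of $\Omega$, or that $\fp=(\omega)$ with $\omega\in\Omega$ and $y,y'$ are far for $\omega$ on the same side. Then $F_y\cong F_{y'}$.
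\end{lemma}

\begin{proof}
Join $y$ to $y'$ by steps $\pm\gamma_i$. In the second case, take first the steps that lead away from $\omega=0$. All points on the way are dominant, and Proposition \ref{prop:F} (d) applies to each step.
\end{proof}

A \emph{family} of direction $\omega\in\Omega$ is a $\Lambda$-orbit $\calH$ of hyperplanes $\omega=\text{const}$ in $\fa$. Each $B$-stable prime divisor $D$ gives the family $\calH_D$ of the hyperplanes on which $\nu_D(z-\rho)\in\ZZ$.

\begin{definition}
Let $\calH$ be a family whose direction $\omega$ is not a root direction. Take congruent points $y_+,y_-$ on members of $\calH$, far for $\omega$ on the positive and the negative side respectively. We call $\calH$ a \emph{wall} if $F_{y_+}\not\cong F_{y_-}$ at $(\omega)$.
\end{definition}

By Lemma \ref{lem:far} and Proposition \ref{prop:F} (d), this depends neither on $y_\pm$ nor on $\Delta'$. By \eqref{eq:qsym}, $W_X$ permutes the walls. For the rest of this section we take $\Delta'=\Delta^+$ and use \eqref{eq:embed}, so that $F_{y+\gamma}\subset F_y$ for $\gamma\in\Lambda^+$. If $\omega$ takes both signs on $\Lambda^+$, this gives $F_{y_+}=F_{y_-}$. Hence the direction $\omega$ of a wall can be chosen positive, and then
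\begin{equation}\label{eq:strict}
F_{y_+}\subsetneq F_{y_-}.
\end{equation}

\subsection{Counting zeros and poles}

Fix $\sigma\in\Sigma$ and put $s=s_\sigma$. We call a positive form $\omega$ \emph{flipped} if $-s\omega$ is positive. Write $\sigma^\vee=\sum a_D\nu_D$ with integers $a_D\geq0$. Since $\sigma^\vee(\sigma)=2$, there is a divisor $D_\sigma$ with $a_{D_\sigma}>0$ and $\nu_{D_\sigma}(\sigma)>0$. The form $\nu_{D_\sigma}$ is flipped, because $-s\nu_{D_\sigma}=\nu_{D_\sigma}(\sigma)\sigma^\vee-\nu_{D_\sigma}$.

For $\gamma\in\Lambda^+$ let $c_\gamma$ be the coefficient \eqref{eq:coef} of $x=x^\gamma$ and $\delta=s\gamma$. It is non-zero by Lemma \ref{lem:mult}.

\begin{lemma}\label{lem:count}
\begin{itemize}
\item[(a)] The rational function $c_\gamma$ has degree at most $0$. Its poles are simple and are among the hyperplanes $\sigma^\vee(z+s\gamma)=-k$ with $1\leq k\leq\sigma^\vee(\gamma)$.
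\item[(b)] Let $\calH$ be a family with flipped direction $\omega$. Suppose that $\calH$ is a wall, or that $\calH=\calH_D$ and $\calH$ contains no hyperplane $\sigma^\vee=k$ with $k\in\ZZ$. Then $c_\gamma$ vanishes on at least $-\omega(s\gamma)-2N-1$ members of $\calH$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\delta=s\gamma$ and $g=x^\gamma(v_\delta)\in\CC[X]$. Let $\zeta\in Z$ be the Casimir operator, normalized by $\zeta(z)=(z,z)$. Then
\[
c_\gamma f^{z-\rho+\delta}=\prod_{\delta'\neq\delta}\frac{\zeta-\zeta(z+\delta')}{\zeta(z+\delta)-\zeta(z+\delta')}\;gf^{z-\rho},
\]
where $\delta'$ runs over the weights of $V_\gamma$ in $\Lambda$. Each denominator has degree one. Each numerator raises the degree in $z$ by at most one, since the quadratic terms cancel. So $\deg c_\gamma\leq0$.

The vector $v_\delta\otimes f_\lambda$ has a component in $V_{\lambda+\delta'}$ only if $\delta'\geq\delta$. By Lemma \ref{lem:comp} (c), a pole of $c_\gamma$ therefore requires a weight $\delta+k\tau$ of $V_\gamma$ with $k>0$ and $\tau$ a positive root of $W_X$. As $\delta$ is extremal, $k\leq-\tau^\vee(s\gamma)$. This forces $\tau=\sigma$ and $k\leq\sigma^\vee(\gamma)$.

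(b) The only flipped coroot of $W_X$ is $\sigma^\vee$. So in both cases $x^\gamma_\delta$ is regular along all members of $\calH$. Let $\calH$ be a wall, and let $y$ lie on a member, with $y$ far on the positive side and $y+\delta$ far on the negative side. At $(\omega)$ we have $c_\gamma(y+h)f^{y+\delta+h-\rho}\in F_y$, so $c_\gamma(y+h)$ is not a unit by \eqref{eq:strict}. Now let $\calH=\calH_D$. If $\lambda\in\Lambda^+$ is general with $\nu_D(\lambda)=j$, where $0\leq j<-\nu_D(\delta)$, then $c_\gamma(\lambda+\rho)f^{\lambda+\delta}$ is regular on $X$, while $f^{\lambda+\delta}$ is not. So $c_\gamma$ vanishes on these hyperplanes.
\end{proof}

\begin{proposition}\label{prop:walls}
The walls are the families $w\calH_D$ with $w\in W_X$ and $D$ essential.
\end{proposition}

\begin{proof}
Let $D$ be essential and $\calH=\calH_D$. Modulo $(\nu_D)$, the sections of $F_{y_+}$ have no pole along $D$, while $1_{y_-}$ has one. So $\calH_D$ is a wall, and so are its translates. Conversely, let $\calH$ be a wall with positive direction $\omega$. Each $W_X$-conjugate of $\omega$ is positive or negative.

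Suppose first that some conjugate is negative. After conjugating $\calH$ we may assume that $\omega$ is flipped by some $s=s_\sigma$. The wall $s\calH$ has the flipped direction $\omega'=-s\omega$, and $\omega+\omega'=\omega(\sigma)\sigma^\vee$. Hence $\omega(\sigma)\geq1$. Since $\omega$ is not a root direction, we have $\omega\neq\omega'$, so $\sigma^\vee$ is not a multiple of any $\nu_D$. Put $D=D_\sigma$. If $\calH_D$ were different from $\calH$ and $s\calH$, then by Lemma \ref{lem:count} (b) the function $c_\gamma$ would vanish on at least
\[
\sigma^\vee(\gamma)-\nu_D(s\gamma)-6N-3
\]
hyperplanes. For suitable $\gamma$ this exceeds $\sigma^\vee(\gamma)$, contradicting Lemma \ref{lem:count} (a).

Suppose now that all conjugates are positive. We may assume that $\omega\leq0$ on $\Sigma$. By \eqref{eq:tails}, the sums $I_k=\bigoplus_{\omega(\mu)\geq k}V_\mu$ are ideals with $I_1^k\subset I_k$, and $I_1$ is prime. Let $Y\subset X$ be its zero set.

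We work at $(\omega)$ and put $y=y_-$. The integral roots are $\Delta_L$, and distinct $\delta\in\Lambda$ give distinct components. So the $(y+\delta)$-component of $F_y$ is generated by a multiple of $f^{y+\delta+h-\rho}$, and it lies in $F_{y_+}$ when $\omega(\delta)$ is large. By Lemma \ref{lem:mult}, $V_\mu1_y$ lies in the sum of the components with $\omega(\delta)\geq\omega(\mu)$. Thus $I_k1_y\subset F_{y_+}$ for large $k$. The sheaf $\calF_y/\calF_{y_+}$ is non-zero by Proposition \ref{prop:F} (b), and it is killed by a power of $\omega$. Its reduction modulo $\omega$ is therefore a non-zero coherent $\dif$-module, over the field $R/\omega$, supported in $Y$.

This module is $B$-equivariant with twist $\lambda=y+h-\rho$ modulo $\omega$. Let $Bp\subset Y$ be an orbit that is open in its support. By Kashiwara's equivalence, $Bp$ carries a non-zero twisted equivariant connection. So the restriction of $\lambda$ to the Lie algebra of $B_p$ is the differential of a character of $B_p^0$. But $\lambda$ is the generic point of an affine hyperplane parallel to $\ker\omega$. Hence $\ker\omega$ annihilates this Lie algebra, and the weight lattice of $Bp$ has rank at least $r-1$. The rank of a $B$-stable subvariety of an irreducible $G$-variety is at most the rank of that variety \cite[\S2]{Kn95}. So $Y$, whose weight lattice is spanned by $\Lambda^+\cap\ker\omega$, has rank $r-1$. This means that $\omega=\nu_D$ for some $D$. The divisor $D$ is essential, and it is not of type $(a)$ since $\omega\leq0$ on $\Sigma$. So $D$ is $G$-stable.

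It remains to see that $\calH=\calH_D$. The complement $X_D$ of the other $B$-stable divisors is affine, and $D\cap X_D$ is a single $B$-orbit \cite[\S15]{Tim}. An equation $f_\gamma$ of $D$, together with the functions attached to a basis of $\Lambda\cap\ker\nu_D$, thus defines a smooth map $X_D\to\CC\times(\CC^*)^{r-1}$. Lift the first coordinate vector field, and multiply it by some $f_\eta$ with $\nu_D(\eta)=0$ to make it regular on $X$. The resulting operator sends $f^\lambda$ to $\nu_D(\lambda)f^{\lambda+\eta-\gamma}$. If $\calH\neq\calH_D$, the scalars arising when we apply it repeatedly to $1_{y_+}$ are units. This gives $F_{y_-}\subset F_{y_+}$, contradicting \eqref{eq:strict}.
\end{proof}

The same count produces poles.

\begin{lemma}\label{lem:pole}
Let $\alpha\in\Delta$ with $s_\alpha\in W_X$, and suppose that $\pm\alpha$ are the only roots giving the root direction $\alpha^\vee|_\Lambda$. Let $\calH$ be the family of a hyperplane $\langle z,\alpha^\vee\rangle=n$ with $n\alpha\in\Lambda$. Then there are $V$, $x\in\dif(V)$, $\delta\in\Lambda$ and $H\in\calH$ such that $x_\delta$ has a pole along $H$, with $H$ far on the positive side of $\alpha^\vee$ and $H+\delta$ far on the negative side.
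\end{lemma}

\begin{proof}
Conjugating by $W_X$, we may assume that $\alpha$ is a positive multiple of some $\sigma\in\Sigma$. Then $\sigma^\vee$ takes integer values on the members of $\calH$. Of the hyperplanes in Lemma \ref{lem:count} (a), all but a bounded number satisfy the two conditions of being far. So it suffices to show that the number of poles of $c_\gamma$ in $\calH$ is unbounded. Put $D=D_\sigma$.

Suppose that $\sigma^\vee$ is not a multiple of $\nu_D$. By Lemma \ref{lem:count}, $c_\gamma$ has at least $(\sigma^\vee-\nu_D)(\gamma)-2N-1$ poles. If $\sigma^\vee$ is primitive, they all lie in $\calH$. Otherwise $\sigma^\vee=2\omega$ with $\omega$ primitive, and at most $\omega(\gamma)$ of them lie outside $\calH$. This suffices, as $\omega-\nu_D$ is positive.

Suppose that $\sigma^\vee$ is a multiple of $\nu_D$. Writing $\alpha^\vee$ as a sum of simple coroots, we see that some simple root gives the same direction. So $\alpha$ is simple. It is not of type $(a)$, since $\nu_{D^+}$ and $\nu_{D^-}$ are independent. Hence it is of type $(2a)$, with $\sigma=2\alpha$ and $\sigma^\vee=\nu_D$. Now $\langle z,\alpha^\vee\rangle$ is odd on the members of $\calH_D$, while $\calH$ consists of all hyperplanes on which it is even. By Lemma \ref{lem:count}, $c_\gamma$ has at least $\nu_D(\gamma)-2N-1$ poles, all in $\calH$.
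\end{proof}

\section{Categories of equivariant $\dif$-modules for smooth spherical varieties}\label{sec:main}

We call the points of $\fa\cap(\rho+\fX)$ \emph{integral}. They form finitely many cosets $\xi$ modulo $\Lambda$. The kernels of the root directions cut the $W_X$-dominant cone of $\Lambda_\RR$ into finitely many open \emph{chambers} $C$. A chamber determines the positive system
\[
\Delta_C=\Delta_L^+\cup\{\beta\in\Delta:\beta^\vee>0\text{ on }C\}.
\]
A coset determines the following arrangement of linear hyperplanes in $\Lambda_\RR$:
\[
\calA_\xi=\{\,w(\ker\nu_D)\;:\;w\in W_X,\ D\text{ essential},\ \nu_D(w^{-1}z-\rho)\in\ZZ\text{ for }z\in\xi\,\}.
\]

\begin{definition}\label{def:quiver}
Fix a pair $(\xi,C)$. A \emph{region} is a connected component of the complement of $\calA_\xi$ in $C$.
\begin{itemize}
\item A simple root $\alpha$ of $\Delta_C$ is \emph{active} if $s_\alpha\in W_X$ and $s_\alpha\xi=\xi$.
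\item Regions $A,A'$ are \emph{linked} if for every active $\alpha$ some hyperplane of $\calA_\xi$ separates $A\cup A'$ from $s_\alpha A\cup s_\alpha A'$. Such a hyperplane is a \emph{witness} for $\alpha$.
\item A region is \emph{visible} if its closure contains $\Lambda_O^+$ for some $G$-orbit $O\subset X$.
\end{itemize}
The vertices of the quiver $\widehat Q(\xi,C)$ are the visible regions that are linked to themselves. Two vertices separated by exactly one hyperplane are joined by a pair of opposite arrows. A path is zero if it crosses a hyperplane twice or if its endpoints are not linked. Any two of the remaining paths with the same source and target are equal.
\end{definition}

Recall that the assumption $\op{Pic}X=0$ is no restriction, by Lemma \ref{lem:pic}.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth spherical $G$-variety with $\op{Pic}X=0$. Then
\[
\op{mod}_G(\dif_X)\cong\op{rep}\Big(\bigsqcup_{\xi,C}\widehat Q(\xi,C)\Big).
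\]
The simple module $S_A$ at a vertex $A$ is supported on the closure of the orbit $O$ with $\Lambda_O^+=\overline A\cap\Lambda^+$. The composition factors of its projective cover are the $S_{A'}$ for the vertices $A'$ linked to $A$, each occurring once.
\end{theorem}

The proof takes up the rest of the section. Every far, integral, $W_X$-dominant point $z$ determines a pair $(\xi,C)$ and a region, namely the one containing $z-o$. Every region arises in this way. In what follows $z,z',z''$ denote such points. We form $F_z$ with $\Delta'=\Delta_C$ and, unless stated otherwise, with $\fp=\fm$.

\subsection{Compositions}

Fix $(\xi,C)$. By Lemma \ref{lem:far} and Proposition \ref{prop:walls}, at a prime $\fp$ of height one all the $F_z$ are isomorphic, unless $\fp=(\omega)$ with $\ker\omega\in\calA_\xi$. In that case there is one isomorphism class for each side of $\ker\omega$. The composition of generating morphisms from one side to the other and back is a unit times $\omega^{m_\omega}$, for some $m_\omega\geq1$.

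\begin{lemma}\label{lem:gens}
There are generators $u_{z,z'}$ of $\Hom(F_{z'},F_z)$ such that
\[
u_{z,z'}\,u_{z',z''}=u_{z,z''}\prod\omega^{m_\omega},
\]
where the product is over the hyperplanes $\ker\omega\in\calA_\xi$ that separate $z'$ from both $z$ and $z''$.
\end{lemma}

\begin{proof}
Fix $z_0$, and use a generator of $\Hom(F_z,F_{z_0})$ to identify each $F_z\otimes K$ with $F_{z_0}\otimes K$. Then $\Hom(F_{z'},F_z)$ becomes a principal fractional ideal. Localizing at primes of height one shows that it is generated by the product of the $\omega^{m_\omega}$ over the hyperplanes that separate $z$ from both $z_0$ and $z'$. These generators satisfy the formula.
\end{proof}

\subsection{Projective modules}

Let $\op{Mod}_G(\dif)$ be the category of $\dif$-modules on which the action of $\lie$ integrates to $G$. Let $V$ be a simple $G$-module. Its central character is regular, so the fiber of $\fa$ over it is reduced, and hence so is the fiber of $\op{Spec}Z$. Therefore $Z$ acts semi-simply on every $M\in\op{Mod}_G(\dif)$. The eigenvalues are integral points of $\fa$, and we call their set the \emph{spectrum} of $M$.

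Let $V$ have $\Delta_C$-highest weight $z-\rho'$, and put
\[
P_z=(\dif\otimes_UV)\otimes_Z\CC_z .
\]
This is a summand of the module $\dif\otimes_UV$ used in \cite{LW}. The space $\Hom(P_z,M)$ is the $z$-eigenspace of $\Hom_G(V,M)$, so $P_z$ is projective. Moreover, $P_z$ is the largest $\lie$-finite quotient of $F_z/\fm F_z$. Indeed, the kernel is a sum of quotients of modules $E\otimes M(s_\alpha z)/\fm$, with $E$ finite-dimensional, and these have no $\lie$-finite quotients.

\begin{proposition}\label{prop:hom}
We have $\Hom(P_{z'},P_z)=0$ unless $z$ and $z'$ belong to the same pair $(\xi,C)$. In that case the space is spanned by the map induced by $u_{z,z'}$. This map is non-zero if and only if the regions of $z$ and $z'$ are linked.
\end{proposition}

\begin{proof}
Let $wz'$ be the $\Delta_C$-dominant $W$-conjugate of $z'$. A non-zero map $P_{z'}\to P_z$ gives a vector of type $wz'$ in $P_z$ with eigenvalue $z'$. It lifts to $F_z$, since $M(wz')$ is projective. By Proposition \ref{prop:F} (c), $wz'$ lies in $z+\Lambda$ and in $W_Xz'$. Both $z'$ and $wz'$ are then far and $W_X$-dominant, so $w=1$. This proves the first two claims.

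Let $F=F_z$, and let $u=u_{z,z'}$, viewed as a vector of type $z'$. For a simple root $\alpha$ of $\Delta_C$, let $Q_\alpha$ be the projective cover in $\calO$ of the simple module of type $s_\alpha z'$. It is an extension
\[
0\to M(z')\to Q_\alpha\to M(s_\alpha z')\to0
\]
that does not split modulo $\fm$. The vector $u$ vanishes in $P_z$ if and only if, modulo $\fm$, it factors through projective covers of infinite-dimensional simple modules. The finite-dimensional simple module has extensions only with those of type $s_\alpha z'$. Hence $u$ vanishes in $P_z$ if and only if $u\colon M(z')\to F$ extends to $Q_\alpha$ for some $\alpha$. We show that it extends exactly when $\alpha$ is active and has no witness.

If $\alpha\in\Delta_L$, then $\Hom(Q_\alpha,F)=0$ because $F$ is $\fl$-finite. So let $\alpha\notin\Delta_L$, let $e_\pm$ be root vectors for $\pm\alpha$, and put
\[
s=s_\alpha,\qquad n=\langle z',\alpha^\vee\rangle,\qquad a=\langle h,\alpha^\vee\rangle\neq0.
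\]
For a vector $m$ of type $z'$, the vectors $e_+e_-^nm$ and $e_+^ne_-^nm$ are unit multiples of $ae_-^{n-1}m$ and $am$. Take for $m$ the generator of $M(z')$. Since the extension does not split, $Q_\alpha$ is generated by a vector $q$ such that $aq-e_-^nm$ is of type $sz'$. Therefore
\begin{equation}\label{eq:Q}
\Hom(Q_\alpha,F)=\{(u_1,u_2)\text{ of types }z',sz'\;:\;e_-^nu_1+u_2\in aF\}.
\end{equation}
We may restrict attention to the $z'$-component of $F$. By Proposition \ref{prop:F} (c), it contains non-zero vectors of type $sz'$ if and only if $\alpha$ is active. In that case they are the multiples of one vector $u_0$, and $u_0\notin aF$.

Call a module \emph{$\alpha$-finite} if $e_\pm$ act locally nilpotently. We use the following fact about $\mathfrak{sl}_2$:
\begin{equation}\label{eq:sl2}
\text{in an $\alpha$-finite module, a vector of $\alpha^\vee$-weight $-n-1$ killed by $e_+^{n+1}$ is zero.}
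\end{equation}

\smallskip
\emph{Step 1: $e_-^nu\notin aF$.} Localize at $(a)$. By Lemma \ref{lem:far}, $u$ now generates the $\dif\otimes R$-module $F$. If $e_-^nu=aq$, then $F/aF$ is $\alpha$-finite, and \eqref{eq:sl2} gives $q\in aF$. But $e_+^nq$ is a unit multiple of $u$, and $u\notin aF$. This is a contradiction. In particular, $u$ does not extend when $\alpha$ is not active.

From now on $\alpha$ is active. If $\beta\in\Delta_C$ gives the same root direction as $\alpha$, then $s\beta\notin\Delta_C$, so $\beta=\alpha$. Thus Lemma \ref{lem:pole} applies, and at $(a)$ the integral roots are $\Delta_L\cup\{\pm\alpha\}$, with $\alpha$ orthogonal to $\Delta_L$.

\smallskip
\emph{Step 2: at $(a)$, the vectors $e_-^nu$ and $u_0$ are linearly dependent in $F/aF$.} The composition factors of the $z'$-component of $F/aF$ are $\fl$-finite, hence of type $z'$ or $sz'$. So the $z'$-component of $F$ is generated by images of $M(z')$ and $Q_\alpha$. Suppose that the two vectors are independent. By \eqref{eq:Q}, the component is then the sum of the $\lie$-submodules generated by $u$ and by $u_0$. This is a direct sum of two $Z$-eigenspaces. In particular, $F/aF$ has an $\alpha$-finite simple $\lie$-quotient, of type $z'$.

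Take $x,\delta,H$ as in Lemma \ref{lem:pole}, for the family through $z$. Pick $y\in H\cap\xi$, and put $y'=s(y+\delta)$ and $n'=\langle y',\alpha^\vee\rangle$. Then $F_y\cong F_{y'}\cong F$ at $(a)$. Since $x_\delta$ has a pole, the $y'$-component of $F$ is not a sum of $Z$-eigenspaces. By the previous paragraph, applied to $y'$, the generator $u'$ of type $y'$ satisfies $e_-^{n'}u'+u_2=aq$ for some $q\in F$ and some $u_2$ of type $sy'$. Now $e_+^{n'}q$ is a unit multiple of $u'$, so $q$ generates $F$. By \eqref{eq:sl2}, $q$ vanishes in the largest $\alpha$-finite $\lie$-quotient of $F/aF$. That quotient is a $\dif$-module, because tensoring with finite-dimensional modules preserves $\alpha$-finiteness. So it is zero, a contradiction.

By Steps 1 and 2, there is a unique non-zero $\varphi$ in the fraction field of $R/a$ with
\begin{equation}\label{eq:phi}
e_-^nu\equiv\varphi\,u_0\pmod a.
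\end{equation}
Return to $\fp=\fm$. By \eqref{eq:Q} and Proposition \ref{prop:F} (a), $u$ extends to $Q_\alpha$ if and only if $\varphi\in R/a$.

\smallskip
\emph{Step 3: computation of $\varphi$.} We use twisting by powers of $e_-$, as in \cite[\S4]{Mat}. The powers of $e_-$ form an Ore set in $\dif$. Let $\theta$ be the involution of $\dif[e_-^{-1}]\otimes R$ that acts on $R$ by $s$ and on $\dif$ by
\[
d\mapsto e_-^{-a}\,d\,e_-^{a}=\sum_{k\geq0}\binom{-a}{k}(\op{ad}e_-)^k(d)\,e_-^{-k}.
\]
Put $\tilde F_y=F_y[e_-^{-1}]$ for $y\in\xi$. In the $\theta$-twist of $\tilde F_y$, the vector $e_-^{\langle y,\alpha^\vee\rangle}1_y$ is of type $sy$. As $s\in W_X$, the ring $Z$ acts on it through $sy+h$. By universality, this identifies the twist with $\tilde F_{sy}$. We obtain four maps
\[
u\colon\tilde F_{z'}\to\tilde F_z,\qquad u_0\colon\tilde F_{sz'}\to\tilde F_z,\qquad u^\theta\colon\tilde F_{sz'}\to\tilde F_{sz},\qquad u_0^\theta\colon\tilde F_{z'}\to\tilde F_{sz}.
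\]
At a prime not containing $a$, all $\alpha^\vee$-weights are non-integral. Inverting $e_-$ then neither creates nor kills highest weight vectors, so it does not change the morphism spaces. Over $K$ we can thus form
\[
t=u^{-1}u_0(u^\theta)^{-1}u_0^\theta\in K.
\]

At $(a)$ the maps $u$ and $u^\theta$ are invertible. Also $\tilde F_{z'}/a\neq0$, since $F/aF$ is not $\alpha$-finite by Step 1. Modulo $a$ the involution $\theta$ is trivial, so $\tilde F_{sy}$ is identified with $\tilde F_y$, and $u^\theta,u_0^\theta$ with $u,u_0$. Then \eqref{eq:phi} reads $u=\varphi u_0$. Hence $t$ is a unit at $(a)$, and $t\equiv\varphi^{-2}$.

At any other prime $\fp$ of height one, the four points $z,z',sz,sz'$ are dominant, because $s$ permutes $\Delta_C\setminus\{\alpha\}$. Each of the four maps generates its morphism space. So $t$ is a unit unless $\fp=(\omega)$ with $\ker\omega\in\calA_\xi$. Choose the sign so that $\omega(\alpha)\geq0$. If $z$ and $sz$ are on the same side of $\ker\omega$, or $z'$ and $sz'$ are, then the four factors of $t$ cancel in pairs up to units. Otherwise $z,z'$ are on the positive side and $sz,sz'$ on the negative side, that is, $\ker\omega$ is a witness. Then $u$ and $u^\theta$ are invertible and $t$ has order $m_\omega$. Altogether,
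\[
\varphi^{-2}\equiv\text{unit}\cdot\prod_{\text{witnesses}}\omega^{m_\omega}\pmod a.
\]
Hence $\varphi\in R/a$ if and only if $\alpha$ has no witness.
\end{proof}

In particular, $P_z\neq0$ if and only if the region of $z$ is linked to itself. In that case $\op{End}P_z=\CC$, so the cyclic projective module $P_z$ has a unique simple quotient $L_z$. By Lemma \ref{lem:gens}, both depend only on the region.

\subsection{Passing to sheaves}

Since $X$ is quasi-affine, the localization functor $M\mapsto\widetilde M=\calO_X\otimes_{\CC[X]}M$ is exact, and its right adjoint $H^0(X,-)$ is fully faithful. If $X$ is not affine, it may kill some of the $L_z$.

All our hyperplanes are kernels of positive forms. So $\overline A\cap\Lambda^+$ is a face of $\Lambda^+$ for every region $A$. Call an integral point $y$ \emph{generic} if all points of $Wy\cap\fa$ are far. The other integral points lie in finitely many proper affine subspaces.

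\begin{lemma}\label{lem:ray}
Let $M\in\op{Mod}_G(\dif)$ have a generic point in its spectrum, and let $f_\mu$ act injectively on $M$. Then $\Hom(P_z,M)\neq0$ for some $z$ whose region has $\mu$ in its closure.
\end{lemma}

\begin{proof}
Let $m\in M$ be a $B$-highest weight vector of weight $\lambda$ with generic eigenvalue $y$. Then $f_\mu^km$ is a non-zero highest weight vector of weight $\lambda+k\mu$. By Lemma \ref{lem:mult}, its eigenvalues differ from $y$ by elements of the convex hull of $kW_X\mu$. Let $z_k$ be the $W_X$-dominant representative of one of them. There is $w\in W$ with $z_k=w(\lambda+\rho+k\mu)$ for infinitely many $k$. Dividing by $k$, we see that $w\mu$ is $W_X$-dominant and lies in the convex hull of $W_X\mu$. It has the same length as $\mu$, so $w\mu=\mu$. Thus $z_k=z_0+k\mu$ with $z_0\in Wy\cap\fa$. For large $k$ these points are far and lie in one region, whose closure contains $\mu$.
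\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be a vertex, $z$ a point with region $A$, and $\mu\in\overline A\cap\Lambda^+$. For large $k$ the point $z+k\mu$ is far and has region $A$, so $u_{z,z+k\mu}$ is an isomorphism. By Lemma \ref{lem:mult} and the proof of Proposition \ref{prop:F} (d), the vector $u_{z,z+k\mu}$ lies in the $R$-span of $V_{k\mu}U1_z$. It generates $F_z$, so $V_{k\mu}$ does not kill the finite-dimensional image of $U1_z$ in $L_z$. Hence
\begin{equation}\label{eq:nonnil}
f_\mu\text{ does not act locally nilpotently on }L_z\qquad\text{for }\mu\in\overline A\cap\Lambda^+.
\end{equation}
The functions acting locally nilpotently on $L_z$ form a $G$-stable ideal, which defines the support of $\widetilde L_z$. Since $A$ is visible, \eqref{eq:nonnil} shows that this ideal vanishes on some orbit of $X$. So $\widetilde L_z\neq0$.

It follows that $\Hom(P_z,M)=0$ whenever $\widetilde M=0$. The kernel and cokernel of $M\to H^0(X,\widetilde M)$ localize to zero, so $\Hom(\widetilde P_z,\widetilde M)=\Hom(P_z,M)$ for all $M$. Thus $\widetilde P_z$ is projective in $\op{mod}_G(\dif_X)$, with simple quotient $S_A=\widetilde L_z$. The morphisms between these projectives are given by Proposition \ref{prop:hom}.

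Next let $\mathcal S\in\op{mod}_G(\dif_X)$ be simple with support $\overline O$, and put $M=H^0(X,\mathcal S)$. Taking commutators with functions and then with vector fields shows that a non-zero two-sided ideal of $\dif$ contains functions without a common zero on $X$. So $M$ is faithful, and its spectrum is Zariski dense. For $\mu$ in the relative interior of $\Lambda_O^+$, the function $f_\mu$ acts injectively on $M$, by simplicity. Lemma \ref{lem:ray} gives a surjection $\widetilde P_z\to\mathcal S$, where the region $A$ of $z$ satisfies $\overline A\supset\Lambda_O^+$. So $A$ is a vertex and $\mathcal S=S_A$. As $L_z$ embeds into $M$, \eqref{eq:nonnil} gives $\overline A\cap\Lambda^+=\Lambda_O^+$.

We have found all indecomposable projectives. By Proposition \ref{prop:hom}, the endomorphism algebra of their sum has a basis $u_{A,A'}$ indexed by the linked pairs of vertices. By Lemma \ref{lem:gens}, we have $u_{A,A'}u_{A',A''}=u_{A,A''}$ if $A,A''$ are linked and no hyperplane separates $A'$ from both. Otherwise the product is zero.

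It remains to compare this with Definition \ref{def:quiver}. Two adjacent vertices $A,A'$ are linked. Indeed, the witnesses for $\alpha$ come in pairs $\{H,s_\alpha H\}$. If the pair for $A$ is not a pair of witnesses for $A'$, then it contains the hyperplane between $A$ and $A'$. A pair for $A'$ then does not contain that hyperplane, so it serves for $A$ as well.

Finally, let $A,A'$ be linked vertices. Choose $\mu\in\overline A$ and $\mu'\in\overline{A'}$ in the relative interiors of faces $\Lambda_O^+$ and $\Lambda_{O'}^+$. Take a general segment from $A$ to $A'$ that is very close to $[\mu,\mu']$. Every region it meets has the common witnesses of $A$ and $A'$. The closure of such a region meets $[\mu,\mu']$, so it contains $\Lambda_O^+$ or $\Lambda_{O'}^+$. Thus the segment gives a path in $\widehat Q(\xi,C)$ that crosses no hyperplane twice. The quiver algebra therefore surjects onto the endomorphism algebra. Its dimension is at most the number of linked pairs, so the two are isomorphic.
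\end{proof}

\section{The case of spherical vector spaces}\label{sec:vector}

Now $X$ is a spherical vector space. The origin is an orbit with $\Lambda_O^+=0$, so all regions are visible.

\begin{theorem}\label{thm:vector}
Let $X$ be any spherical vector space of a connected reductive group $G$. Every connected component of the quiver of $\op{mod}_G(\dif_X)$ is a tensor product of basic quivers (Definition \ref{def:list}), and every such product occurs for some $(G,X)$. Its representation type is given by Proposition \ref{prop:type}. In particular, there are finitely many indecomposable equivariant coherent $\dif_X$-modules if and only if every component is $\AAA_n$, $\AAA_3^c$ or $\DDD_n$.
\end{theorem}

We prove this in the rest of the section. Replacing a summand of $X$ by its dual does not change the category, by a partial Fourier transform. Take the finest decomposition $X=\bigoplus X_i$ for which the image of the commutator subgroup of $G$ is the product of its images $H_i\subset\GL(X_i)$. Enlarging $G$ by the scalars on the irreducible summands of $X$ does not change the irreducible summands of $\CC[X]$. So $\Lambda$, $W_X$, the $\nu_D$ and the coroots decompose as products, and each $\widehat Q(\xi,C)$ is a tensor product of quivers $\widehat Q(\xi_i,C_i)$. Here $\xi_i$ is a coset of integral points for a finite cover of the product of $H_i$ with the scalars.

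If $X_i$ is irreducible, the components are $\AAA_n$, $\AAA_3^c$ or $\EEE$ by \cite[Theorem 5.2]{LW}. The reducible $X_i$ were classified by Benson--Ratcliff \cite{BR} and Leahy \cite{Lea}. Up to dualizing summands they form the five cases below. Their monoids $\Lambda^+$ and groups $W_X$ are listed in \cite[\S5]{Kn98}. In each case $W_X$ is generated by reflections $s_\alpha$ with $\alpha\in\Delta\cap\Lambda$, so it fixes every coset. Hence each $W_X$-orbit of hyperplanes lies in $\calA_\xi$ entirely or not at all, and for $\xi_0=\rho+\Lambda$ all of them are present. We describe $\xi_0$ first.

\medskip
{\bf Case 1:} $\SL_p\times\SL_q$ on $(\CC^p\otimes\CC^q)\oplus\CC^q$, with $p\geq1$ and $q\geq2$.
\medskip

Here $r=\min(2q,2p+1)$, the monoid is $t_1\geq\dots\geq t_r\geq0$, and $W_X$ permutes the coordinates with indices of equal parity. Call $t_i$ a letter $b$ if $i\equiv r\pmod 2$, and a letter $a$ otherwise. The hyperplanes $a=b$ belong to $\calA_{\xi_0}$. The hyperplanes $b=0$ belong to $\calA_{\xi_0}$ if $q\in\{p,p+1\}$, and otherwise they separate chambers.

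Listing the coordinates in decreasing order, a region becomes a word in $a,b$ together with the place where the $b$'s change sign. It is a vertex if and only if the word contains no $aa$, and contains $bb$ only at the change of sign. Suppose that the exchange $ab\leftrightarrow ba$ takes a vertex to a vertex. The neighbors of this pair must be $b$'s. There cannot be two of them, as the change of sign would have to be in two places. So the only such exchanges are
\[
bab\cdots\leftrightarrow abb\cdots\qquad\text{and}\qquad\cdots bab\leftrightarrow\cdots bba,
\]
where the word on the left alternates and the sign changes between the two displayed $b$'s.

Let $q\in\{p,p+1\}$. Moving the change of sign through an alternating word gives $\AAA_{q+1}$. In a word containing $bb$, the root exchanging these two letters has only the witnesses $b=0$. So that vertex is linked only to vertices with the same change of sign. For $r=3$ the vertices $abb$ and $bba$ are linked. For $r=4$ the words $abab$ and $baba$ are not linked, as they have no common witness for the root exchanging the $a$'s. If $q\notin\{p,p+1\}$, the change of sign cannot move, and the same considerations apply. Up to isolated vertices we obtain:
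\[
\begin{array}{c|cccc}
 & r=3 & r=4 & r\geq5\text{ odd} & r\geq6\text{ even}\\ \hline
\rule{0pt}{3ex}q\in\{p,p+1\} & \XXX & \HHH & \DDD{}'_{q+3} & \DDD_{q+2}\sqcup\DDD_{q+2}\\
\rule{0pt}{3ex}q\notin\{p,p+1\} & \AAA_3 & \AAA_3^c & \AAA_2\sqcup\AAA_2 & \AAA_2\sqcup\AAA_2
\end{array}
\]
If the hyperplanes $a=b$ are missing from $\calA_\xi$, a chamber has at most one vertex. If only the hyperplanes $b=0$ are missing, the vertices are the alternating words, and they are isolated.

\medskip
{\bf Case 2:} $\SL_n$ on $\bigwedge^2\CC^n\oplus\CC^n$, with $n\geq4$.
\medskip

The monoid and $W_X$ are as in Case 1 with $r=n$, but the hyperplanes $a=b$ now separate chambers. A chamber is a word, and $\calA_{\xi_0}$ consists of the hyperplanes $b=0$. An alternating word gives $\AAA_{\lceil n/2\rceil+1}$. Any other word gives at most one vertex, and so does every word when $\calA_\xi$ is empty.

\medskip
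{\bf Case 3:} $\Sp_{2n}$ on $\CC^{2n}\oplus\CC^{2n}$, with $n\geq2$.
\medskip

The monoid is $|d|\leq u\leq v\leq t$, with $\Sp_{2n}$-weight $(\frac{v+u}2,\frac{v-u}2)$, and $W_X$ changes the signs of $u$ and $v$. The hyperplanes are $d=\pm u$ and $t=\pm v$. In the chamber $u<v$ the active root changes the sign of $u$, so the vertices are the three regions with $|d|<u$. In the chamber $v<u$ they are the three regions with $|t|<v$. Each chamber gives $\AAA_3$. For other cosets it gives $\AAA_3$, a point, or nothing.

\medskip
{\bf Case 4:} $\op{Spin}_8$ on the sum of its two half-spin representations.
\medskip

The monoid is given by the triangle inequalities on $l_1,l_2,l_3$ and by $t_1\geq l_1$, $t_2\geq l_2$. The group $W_X$ changes the signs of the $l_i$, and the hyperplanes are $t_i=\pm l_i$ for $i=1,2$. The chamber where the triangle inequalities hold has no active roots and gives $\AAA_3\otimes\AAA_3$. For other cosets either factor may become $\AAA_1$. In a chamber $l_i>l_j+l_k$ the roots changing the signs of $l_j$ and $l_k$ are active, and there is at most one vertex.

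\medskip
{\bf Case 5:} $H_1\times\SL_2\times H_2$ on $(V_1\otimes\CC^2)\oplus(\CC^2\otimes V_2)$, with $H_i=\SL(V_i)$ or $\Sp(V_i)$.
\medskip

Suppose first that $\dim V_i\geq2$ for both $i$. The space $V_i\otimes\CC^2$ has the monoid $0\leq u_i\leq t_i$ if $H_i=\SL(V_i)$, and $0\leq u_i\leq v_i\leq t_i$ otherwise. Its quiver $\widehat Q_i$ is $\AAA_3$ if $\dim V_i=2$. In higher dimension it is three points for $\SL(V_i)$, and $\AAA_3\sqcup\AAA_1$ for $\Sp(V_i)$. Let $*_i$ be the vertex $|t_i|<u_i$, respectively $|t_i|<v_i<u_i$. It is the middle of $\AAA_3$ if $\dim V_i=2$, and is isolated otherwise.

For $X$ there is one more coordinate $c$, the weight of $\SL_2$, and $u_1,u_2,c$ satisfy the triangle inequalities on $\Lambda^+$. The group $W_X$ changes the signs of $c$, the $u_i$ and the $v_i$. The new hyperplanes are $c=\pm u_1\pm u_2$. The root of $\SL_2$ is always active, and it forces $c>|u_1-u_2|$.

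Where $c<u_1+u_2$, the new hyperplanes are common witnesses for the sign changes of $u_1$, $u_2$ and $c$. These regions give $\widehat Q_1\otimes\widehat Q_2$. Where $c>u_1+u_2$, the root changing the sign of $u_i$ must either fail to be simple or have the witness $t_i=\pm u_i$. This singles out $*_i$. So the quiver is $\widehat Q_1\otimes\widehat Q_2$ with a leaf at $(*_1,*_2)$. The component of the leaf is $(\AAA_3\otimes\AAA_3)^+$, $\DDD_4$ or $\AAA_2$, according as two, one or none of the $V_i$ have dimension two. For other cosets there are no vertices if the new hyperplanes are missing. If those of $V_i\otimes\CC^2$ are missing, then $\widehat Q_i$ becomes a point and there is no leaf.

Finally let $V_2=\CC$. By Case 1 we may assume that $H_1=\Sp(V_1)$ with $\dim V_1\geq4$. Now $u_2$ takes both signs, and the root of $\SL_2$ forces $c>\big|u_1-|u_2|\big|$. The two cones where $c<u_1+|u_2|$ give two copies of $\widehat Q_1$, which have no common witness for that root. The cone $c>u_1+|u_2|$ gives one vertex, adjacent to both copies of $*_1$. The quiver is $\AAA_3\sqcup\AAA_3\sqcup\AAA_3^c$. If an orbit of hyperplanes is missing, only isolated vertices remain.

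\medskip

All basic quivers have now appeared, and direct sums of representations realize their tensor products. This proves Theorem \ref{thm:vector}.\qed

\section{Concluding remarks}

\subsection{An exceptional quiver}

The relations of $\AAA_3^c$ for $\Sp_4\otimes\GL_3$ were obtained in \cite[Section 5.4]{LW} with the help of a computer. They can be read off from Theorem \ref{thm:main}. In suitable coordinates the monoid is $m_1\geq b_1\geq m_2\geq b_2\geq|m_3|$, the group $W_X=W$ permutes the $m_i$ and acts on the $b_j$ by signed permutations, and the hyperplanes are $m_i=\pm b_j$. Number the intervals cut out by $\pm b_1,\pm b_2$ from $2$ down to $-2$, and record the interval containing each $m_i$. All four simple roots are active. They force the three intervals to be distinct, and to include $0$ and one of $\pm1$. This leaves the isolated vertices $(2,1,0)$ and $(0,-1,-2)$ and the chain
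\[
(2,0,-1)\rightleftarrows(1,0,-1)\rightleftarrows(1,0,-2).
\]
Its ends have no common witness for the root exchanging $b_1$ and $b_2$, so both paths between them vanish.

\subsection{Non-affine varieties}

If $X$ is affine, the proof of Theorem \ref{thm:main} shows that a region linked to itself is automatically visible. In general, visibility is where the colored fan of $X$ enters. For example, a smooth toric variety without torus factors is the quotient by a torus of an open subset of $\CC^k$, with one coordinate for each ray of the fan. The regions are the orthants, and there are no active roots. An orthant is visible exactly when the rays of its negative coordinates span a cone of the fan. So the quiver is the doubled Hasse diagram of the fan, and every indecomposable projective contains every simple module exactly once.

\end{document}
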